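# On the optimal approximation of the surface measure of random closed sets by point counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean boundary density and the specific area of a random closed set are usually approached through a limit in which a test set shrinks to a point. We ask what can be obtained by checking only whether given points belong to the set. We first show that no limit is needed: the mean surface measure is an explicit integral of probabilities at three collinear points. We then determine the best possible test system, up to constants. There is a system of $n$ points on average which estimates without bias the perimeter of every Borel set in a window of $\mathbb R^d$, and whose error is of order $n^{-(d+3)/(2(d+1))}$ on sets satisfying a rolling ball condition. No system of the same size, fixed in advance, has a smaller minimax order. We also find the exact minimax rates for pixel grids, for independent uniform points and for sequential procedures. In particular, a randomly oriented digital image with pixel size $\delta$ determines surface area to the order $\delta^{2d/(d+1)}$ and no better, so that grids are strictly worse than independent points.

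**Keywords:** mean density; minimax rate; specific area; stereology; stochastic geometry

## 1. Introduction

A *random closed set* $\Theta$ in $\mathbb R^d$ is a random element of the space of closed subsets of $\mathbb R^d$, endowed with the Borel $\sigma$-algebra of the hit-or-miss topology [21]. If $\Theta$ has locally finite perimeter, its essential boundary $\partial^*\Theta$ carries the random measure $\mathcal H^{d-1}(\partial^*\Theta\cap\cdot)$. The expectation of this measure is the *mean surface measure*. Its density $\lambda_{\partial^*\Theta}$, when it exists, is the *mean boundary density*.

Matheron [21, p. 50] proposed to reach this quantity through the *specific area*
$$\sigma_\Theta(x):=\lim_{r\downarrow0}\frac{\mathbb P(x\in\Theta_{\oplus r}\setminus\Theta)}{r},$$
where $\Theta_{\oplus r}$ is the parallel set at distance $r$. Building on [2], Villa [27] proved the existence of this limit, and of its lower dimensional analogue, for classes of non-stationary sets. She deduced an estimator of mean densities which is asymptotically unbiased as a radius tends to zero; see [11] for the choice of the radius. Two further matters are raised in [27]. In practice a set is seen through pixels, and the problem is the stochastic counterpart of the boundary estimation problem of [14, 6].

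In both situations the data are finitely many points, each labelled as inside or outside the set. Classical stereology uses such data for volumes, and turns to lines or planes for surface areas [7]. The known estimators of surface area from points are biased, and their accuracy has been improved step by step. For $n$ independent uniform points and smooth sets, the following orders are available:

- $n^{-1/(2d)}$ in [14], $(\log n/n)^{1/(d+1)}$ in [23], and $n^{-1/d}$ in [26];
- $n^{-2/5}$ for $d\le5$ and $n^{-4/(d+5)}$ for $d\ge5$, from the bias and variance bounds of [17];
- $n^{-2/(d+1)}$ up to logarithms, using the inside points only [5, 1].

Planar boundary fragments are studied in [19]. For digital images, sums over local pixel configurations may be biased even in the limit [25]. Convergent estimators are surveyed in [13], where the order $\delta^{4/3}$ in the pixel size is reported from planar experiments.

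Our aim is to answer two questions which these results leave open. Can surface area be measured without bias by finitely many points? How accurately can $n$ points measure it, and where should they be placed?

The first question has a positive answer, and three points suffice (Theorem 3). For the second, we determine the exact order of the minimax error over the sets satisfying a two-sided rolling ball condition, in every dimension $d\ge2$ and without logarithmic factors.

| Test system with $n$ points | Minimax error | $d=2$ |
|---|---|---|
| Grid with fixed orientation | $n^{-1/d}$ | $n^{-1/2}$ |
| Grid with random orientation | $n^{-2/(d+1)}$ | $n^{-2/3}$ |
| Independent uniform points | $n^{-\frac{4(d+2)}{(d+1)(d+5)}}$ | $n^{-16/21}$ |
| **Best system fixed in advance** | $n^{-\frac{d+3}{2(d+1)}}$ | $n^{-5/6}$ |
| Best sequential procedure | $n^{-\frac{d+3}{2(d-1)}}$ | $n^{-5/2}$ |

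Each line is strictly better than the previous one. The fourth line is our main result (Theorem 9). It is attained by an estimator which is unbiased for *every* Borel set in the window. Its exponent is the one known for the estimation of volume from a uniform sample [4].

Several ingredients come from elsewhere. The nonlocal perimeter was used as an estimator in [17], and nonlocal calibrations are due to [10, 22]. Splitting a perimeter over scales according to the lack of monotonicity along lines is an idea of [12]. Removing a bias by randomizing over levels is the method of [24], and correcting a pilot set by a second sample is that of [4]. Lower bounds by independent bumps, and the weakness of fixed grids in boundary reconstruction, are classical [20]. Our use of the flatness theorem follows [8].

The paper is organized as follows. Section 2 collects notation and geometric facts. Section 3 proves the three-point formula for the mean surface measure. Section 4 constructs the optimal test system and treats sequential procedures. Section 5 deals with grids and independent points.

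## 2. Preliminaries and notation

Throughout, $d\ge2$ and $m:=d-1$. We write $|A|$ for Lebesgue measure, $b_k$ for the volume of the unit ball of $\mathbb R^k$, and $e_1,\dots,e_d$ for the canonical basis. We fix $L\ge4$ and put
$$W_0:=[-L,L]^d,\qquad W:=[-L-2,L+2]^d.$$
Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$ and $L$.

### 2.1. Perimeter and related results

The perimeter of a Borel set $S$ is $\operatorname{Per}(S):=|D\mathbf 1_S|(\mathbb R^d)\in[0,\infty]$. When it is locally finite, $|D\mathbf 1_S|=\mathcal H^{d-1}(\partial^*S\cap\cdot)$; see [3]. For bounded $S$ let $\gamma_S(z):=\int|\mathbf 1_S(x+z)-\mathbf 1_S(x)|\,dx$, and let $V_u(S)$ be the variation of $\mathbf 1_S$ in the unit direction $u$. By [16], with infinite values allowed,
$$\sup_{r>0}\frac{\gamma_S(ru)}r=\lim_{r\downarrow0}\frac{\gamma_S(ru)}r=V_u(S),\qquad\int_{\mathbf S^{d-1}}V_u(S)\,du=2b_{d-1}\operatorname{Per}(S).\tag{1}$$
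Put $c_d:=(d+1)/b_{d-1}$ and $K_\ell(z):=c_d\ell^{-d-1}\mathbf 1_{\{|z|\le\ell\}}$. The *nonlocal perimeter* is
$$\operatorname{Per}_\ell(S):=\int_S\int_{S^c}K_\ell(y-x)\,dy\,dx=\frac12\int K_\ell(z)\gamma_S(z)\,dz .$$
By (1), $\operatorname{Per}_\ell(S)\to\operatorname{Per}(S)$ as $\ell\downarrow0$.

### 2.2. Sets with rolling balls

Let $\mathcal S$ be the class of nonempty compact sets $S\subset W_0$ with the following property. For every $p\in\partial S$ there is a unit vector $\nu_S(p)$ such that the open unit ball centred at $p-\nu_S(p)$ lies in $S$, and the one centred at $p+\nu_S(p)$ misses $S$. Other radii reduce to this case by scaling.

Let $\varrho_S$ be the signed distance to $\partial S$, negative inside $S$. We use the following standard facts [15, 28]. The boundary is a $C^{1,1}$ hypersurface of reach at least 1, and $\operatorname{Per}(S)=\mathcal H^{d-1}(\partial S)\lesssim1$. On $\{|\varrho_S|\le3/4\}$, the gradient $\nabla\varrho_S$ is the normal at the nearest boundary point, and it is $C$-Lipschitz. Finally, $|\{|\varrho_S|\le t\}|\lesssim t$ for $t\le1$.

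We also need a transversality property.

**(T)** For $t\le1/2$, the intersection of $\{|\varrho_S|\le t,\ |\partial_i\varrho_S|\ge1/(2\sqrt d)\}$ with a line parallel to $e_i$ is covered by $C$ intervals of length $Ct$.

Indeed, cover the part of the line in $W$ by intervals of a small fixed length. On each of those which meet the set, $|\partial_i\varrho_S|\ge1/(4\sqrt d)$.

**Lemma 1.** *Let $S,S'\in\mathcal S$ and $S\triangle S'\subset\{|\varrho_S|\le\eta\}$, with $\eta\le1/8$. Then on $\{|\varrho_S|\le1/2\}$,*
$$|\varrho_{S'}|\le|\varrho_S|+\eta,\qquad|\nabla\varrho_{S'}-\nabla\varrho_S|\lesssim\sqrt\eta+|\varrho_S|.$$

*Proof.* By Lipschitz continuity it suffices to consider $p\in\partial S$. Let $\nu=\nu_S(p)$. The open balls of radius $1-\eta$ centred at $p-\nu$ and $p+\nu$ lie in $S'$ and in its complement, respectively. Hence the point $p'\in\partial S'$ nearest to $p$ satisfies $|p-p'|\le\eta$. Let $\nu'=\nu_{S'}(p')$. The first of these balls misses the open unit ball centred at $p'+\nu'$. Thus $|\nu+\nu'|\ge2-2\eta$, and $|\nu-\nu'|^2\le8\eta$. ∎

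For $0<w\le w_0:=1/(8d)$, a *$w$-box* is a rectangular box, in any orientation, with one edge of length $w/4$ and $m$ edges of length $\sqrt{w/(8d)}-w/4\asymp\sqrt w$.

**Lemma 2.** *Let $S\in\mathcal S$, $x\in W_0$ and $0<w\le\min\{|\varrho_S(x)|,w_0\}$. There are $2^d$ $w$-boxes within distance $\sqrt w$ of $x$, depending only on $S,x,w$, with the following property: if $S'\in\mathcal S$ and $x\in S\triangle S'$, then one of them is contained in $S\triangle S'$. If $|\varrho_S(x)|\le1/2$, their short edges are parallel to $\nabla\varrho_S(x)$.*

*Proof.* There is an open unit ball on the same side of $\partial S$ as $x$ whose centre is within $1-w$ of $x$. Take orthonormal coordinates with the last axis through this centre and $x$. For $\sigma\in\{\pm1\}^d$, let $R_\sigma$ consist of the points $x+y$ such that
$$w/4\le\sigma_iy_i\le\sqrt{w/(8d)}\quad(i<d),\qquad w/4\le\sigma_dy_d\le w/2 .$$
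These boxes lie in the ball, because $(1-w/2)^2+w/8<1$.

There is also a unit vector $u$ such that the open ball with centre $x+u/2$ and radius $1/2$ lies on the same side of $\partial S'$ as $x$. This ball is $\{x+y:\ y\cdot u>|y|^2\}$. If $\sigma$ is the sign pattern of $u$, then on $R_\sigma$ we have $y\cdot u\ge w/4>w/8+w^2/4\ge|y|^2$. Hence $R_\sigma\subset S\triangle S'$. ∎

Let $G_r^i$ be the set of points of $W$ whose $i$th coordinate is in $r^2\mathbb Z$ and whose other coordinates are in $r\mathbb Z$. The union $G_r:=\bigcup_iG^i_r$ has $O(r^{-d-1})$ points.

Consider a box whose short edge has unit direction $e$, with $|e\cdot e_i|\ge1/\sqrt d$. One of the lines carrying $G_r^i$ crosses the middle plane of the box within $O(r)$ of its centre. So there is $C_0$ such that, for small $r$, every such $(C_0r^2)$-box in $W$ contains a point of $G_r^i$. By Lemma 2,
$$S,S'\in\mathcal S,\quad S\cap G_r=S'\cap G_r\quad\Longrightarrow\quad S\triangle S'\subset\{|\varrho_S|\le C_0r^2\}.\tag{2}$$

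### 2.3. Test systems

A *test system* is a finite point process $\Xi$, together with any auxiliary randomness used to build it, whose law does not depend on the set under study. Its *size* is the mean number of its points. An *estimator* $T$ is a measurable function of the test system and of the labels $\mathbf 1_S(x)$, $x\in\Xi$. The minimax error of $\Xi$ is
$$R(\Xi):=\inf_T\sup_{S\in\mathcal S}\mathbb E|T-\operatorname{Per}(S)|.$$

## 3. Mean surface measure and three-point probabilities

Put $a_S(x,z):=1$ if $\mathbf 1_S(x-z)=\mathbf 1_S(x+z)\ne\mathbf 1_S(x)$, and $a_S(x,z):=0$ otherwise. In the first case we say that the triple $x-z,x,x+z$ *alternates*. Let $\beta_d:=(2b_{d-1}\log2)^{-1}$.

**Theorem 3.** (i) *For every bounded Borel set $S$ and every $\ell>0$,*
$$\operatorname{Per}(S)=\beta_d\iint\frac{a_S(x,z)}{|z|^{d+1}}\,dx\,dz,\tag{3}$$
$$\operatorname{Per}(S)=\operatorname{Per}_\ell(S)+\sum_{j\ge1}D_{2^{-j}\ell}(S),\qquad D_\ell(S):=\frac12\iint K_\ell(z)a_S(x,z)\,dx\,dz.\tag{4}$$

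(ii) *Let $\Theta$ be a random closed set with a.s. locally finite perimeter, and let $0\le\psi\in C_c^2(\mathbb R^d)$. Then*
$$\mathbb E\int_{\partial^*\Theta}\psi\,d\mathcal H^{d-1}=\beta_d\iint\Big[\psi(x)\,p_3(x,z)+\frac{2\psi(x)-\psi(x+z)-\psi(x-z)}4\,p_2(x,z)\Big]\frac{dx\,dz}{|z|^{d+1}},$$
*where $p_3(x,z):=\mathbb P(a_\Theta(x,z)=1)$ and $p_2(x,z):=\mathbb P(\mathbf 1_\Theta(x+z)\ne\mathbf 1_\Theta(x-z))$.*

*Proof.* We start from the identity
$$|\mathbf 1_S(x-z)-\mathbf 1_S(x)|+|\mathbf 1_S(x)-\mathbf 1_S(x+z)|-|\mathbf 1_S(x-z)-\mathbf 1_S(x+z)|=2a_S(x,z).\tag{5}$$
Integration in $x$ gives $2\gamma_S(z)-\gamma_S(2z)=2\int a_S(x,z)\,dx$. Hence $\operatorname{Per}_\ell-\operatorname{Per}_{2\ell}=D_\ell$, and (4) follows by telescoping.

For a unit vector $u$ put $G(r):=\gamma_S(ru)/r$, which tends to $0$ at infinity. By (1),
$$\int_0^\infty\!\!\int a_S(x,ru)\,dx\,\frac{dr}{r^2}=\int_0^\infty\big(G(r)-G(2r)\big)\frac{dr}r=\lim_{t\downarrow0}\int_t^{2t}G(r)\frac{dr}r=V_u(S)\log2 .$$
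Integration over $u$ gives (3).

For (ii), let $S$ have locally finite perimeter. Put $\Delta_z(x):=|\mathbf 1_S(x+z/2)-\mathbf 1_S(x-z/2)|$ and $G(r):=r^{-1}\int\psi\Delta_{ru}\,dx$. Then $G(r)\to\int\psi\,d|D_u\mathbf 1_S|$ as $r\downarrow0$. The upper bound holds because $r^{-1}\Delta_{ru}\,dx$ is dominated by an average of translates of $|D_u\mathbf 1_S|$ by at most $r/2$. The lower bound is lower semicontinuity of the variation.

Multiplying (5) by $\psi(x)$ and integrating, we obtain for $z=ru$
$$r\big(G(r)-G(2r)\big)=\int\psi(x)a_S(x,z)\,dx+\frac12\int\big(2\psi(x)-\psi(x+\tfrac z2)-\psi(x-\tfrac z2)\big)\Delta_z(x)\,dx .$$
The last integral is $O(\min\{r^2,1\})$ uniformly in $S$, with a constant depending on $\psi$. Integrate against $r^{-2}dr\,du$ as before, and replace $z$ by $2z$ in the last term. This proves the formula for a deterministic set. Take expectations by Tonelli's theorem for the first term and Fubini's theorem for the second. ∎

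If $\Theta$ satisfies the hypotheses of [27, Theorem 18] and $\mathcal H^{d-1}(\partial\Theta\setminus\partial^*\Theta)=0$ a.s., then the left-hand side in (ii) equals $\int\psi\,\sigma_\Theta\,dx$. In that case (ii) expresses the specific area without a limit.

On smooth sets, short alternating triples are rare.

**Lemma 4.** *Let $S\in\mathcal S$ and $|z|\le\ell\le1/8$. If $a_S(x,z)=1$, then*
$$|\varrho_S(x)|+|z\cdot\nabla\varrho_S(x)|\lesssim\ell^2.\tag{6}$$
*Consequently $D_\ell(S)\lesssim\ell^2$ and $0\le\operatorname{Per}(S)-\operatorname{Per}_\ell(S)\lesssim\ell^2$.*

*Proof.* The segment $[x-z,x+z]$ meets $\partial S$. Therefore $\varrho_S(x\pm z)=\varrho_S(x)\pm z\cdot\nabla\varrho_S(x)+O(\ell^2)$. Both values have the sign opposite to that of $\varrho_S(x)$, in the weak sense, and this gives (6). The pairs $(x,z)$ satisfying (6) have measure $\lesssim\ell^2\cdot\ell^{d+1}$. The remaining assertions follow from (4). ∎

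**Corollary 5.** *Let $\Theta\subset W_0$ be a random closed set. Independently of $\Theta$, let $(X,Z)$ have density $f(x,z)\propto\mathbf 1_{W_0}(x)|z|^{1/2-d}(1+|z|)^{-3/2}$. Then*
$$T:=\frac{\beta_d\,a_\Theta(X,Z)}{|Z|^{d+1}f(X,Z)}$$
*uses three test points and satisfies $\mathbb ET=\mathbb E\operatorname{Per}(\Theta)$. If $\Theta\in\mathcal S$ a.s., then $\mathbb ET^2\lesssim1$.*

*Proof.* The middle point of an alternating triple lies in $W_0$, so (3) gives the mean. By Lemma 4, the range $\ell/2<|Z|\le\ell\le1/8$ contributes $O(\ell^{d+3}\ell^{-d-5/2})=O(\ell^{1/2})$ to $\mathbb ET^2$. For $|Z|>1/8$, $T$ is bounded. ∎

## 4. The optimal test system

### 4.1. Estimation of the nonlocal perimeter

Fix $\ell\le1/8$ and a *pilot set* $S'\in\mathcal S$. Put $\phi:=\min\{1,(2-4|\varrho_{S'}|)_+\}$. With $\bar x:=(x+y)/2$, define
$$s(x,y):=\phi(\bar x)\operatorname{sign}\big((y-x)\cdot\nabla\varrho_{S'}(\bar x)\big),$$
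understood as $0$ where $\phi(\bar x)=0$. Further, let
$$H(x):=\int K_\ell(y-x)s(x,y)\,dy,\qquad q(x,y):=K_\ell(y-x)(1-s(x,y)),\qquad\mathcal E(S):=\int_S\int_{S^c}q(x,y)\,dy\,dx .$$
Near $\partial S'$, the kernel $q\ge0$ charges only those pairs whose order along the pilot normal is reversed.

**Lemma 6.** *We have $|H|\lesssim1$, and for every bounded Borel set $S$,*
$$\operatorname{Per}_\ell(S)=\int_SH\,dx+\mathcal E(S).\tag{7}$$
*If $S\in\mathcal S$, then*
$$|\operatorname{Per}(S)-\operatorname{Per}(S')|\lesssim|S\triangle S'|,\qquad\mathcal E(S)\lesssim\ell^2+|S\triangle S'|.\tag{8}$$

*Proof.* Since $s$ is antisymmetric, $\int_S\int_SK_\ell s=0$, which gives (7).

Next, $2H(x)=\int K_\ell(z)[s(x,x+z)+s(x,x-z)]\,dz$. The bracket vanishes unless $|\varrho_{S'}(x)|\le1/2+\ell$. In that case, the Lipschitz continuity of $\phi$ and $\nabla\varrho_{S'}$ bounds its modulus by
$$C\ell+2\cdot\mathbf 1\{|z\cdot\nabla\varrho_{S'}(x)|\le C\ell^2\}.$$
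Hence $|H|\lesssim1$.

Suppose that $x\in S'$, $y\notin S'$ and $q(x,y)>0$, and put $z=y-x$. Then $\phi(\bar x)=1$ and $z\cdot\nabla\varrho_{S'}(\bar x)\le0$. Expanding $\varrho_{S'}(x)\le0<\varrho_{S'}(y)$ at $\bar x$ gives $|\varrho_{S'}(\bar x)|+|z\cdot\nabla\varrho_{S'}(\bar x)|\lesssim\ell^2$. As in Lemma 4, $\mathcal E(S')\lesssim\ell^2$. Subtracting (7) for $S'$ from (7) for $S$, and using Lemma 4, we find
$$\mathcal E(S)=\operatorname{Per}(S)-\operatorname{Per}(S')+O(\ell^2+|S\triangle S'|).$$
Since $\mathcal E(S)\ge0$, letting $\ell\downarrow0$ gives $\operatorname{Per}(S')-\operatorname{Per}(S)\lesssim|S\triangle S'|$. Exchanging $S$ and $S'$ gives the first part of (8). The display then gives the second. ∎

Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent and uniform in $W$, and put
$$T_\ell:=\int_{S'}H\,dx+\frac{|W|}n\sum_i(\mathbf 1_S-\mathbf 1_{S'})(X_i)H(X_i)+\frac{|W|^2}{n^2}\sum_{i,j}q(X_i,Y_j)\mathbf 1_S(X_i)\mathbf 1_{S^c}(Y_j).$$

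**Proposition 7.** *The estimator $T_\ell$ is bounded, and $\mathbb ET_\ell=\operatorname{Per}_\ell(S)$ for every Borel set $S\subset W_0$. If $S\in\mathcal S$ and $S\triangle S'\subset\{|\varrho_S|\le\eta\}$ with $\eta\le1/8$, then*
$$\operatorname{Var}T_\ell\lesssim\big(\ell^2+|S\triangle S'|\big)\Big(\frac{1+\sqrt\eta/\ell}n+\frac1{n^2\ell^{d+1}}\Big).$$

*Proof.* The mean is given by (7). The single sum has variance $\lesssim|S\triangle S'|/n$. Put
$$q_1(x):=\mathbf 1_S(x)\int_{S^c}q(x,y)\,dy,\qquad q_2(y):=\mathbf 1_{S^c}(y)\int_Sq(x,y)\,dx.$$
By Hoeffding's decomposition, the variance of the double sum is at most a constant times
$$\frac1n\int(q_1^2+q_2^2)+\frac1{n^2}\int_S\int_{S^c}q^2\ \le\ \mathcal E(S)\Big(\frac{\sup q_1+\sup q_2}n+\frac{2c_d}{n^2\ell^{d+1}}\Big).$$

Let $x\in S$, $y=x+z\notin S$ and $q(x,y)>0$. By Lemma 1, $\phi(\bar x)=1$, so $z\cdot\nabla\varrho_{S'}(\bar x)\le0$. The same lemma gives $|\nabla\varrho_{S'}(\bar x)-\nabla\varrho_S(x)|\lesssim\ell+\sqrt\eta$. On the other hand, $\varrho_S(y)>\varrho_S(x)$ gives $z\cdot\nabla\varrho_S(x)\ge-C\ell^2$. Thus
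$$|z\cdot\nabla\varrho_S(x)|\lesssim\ell(\ell+\sqrt\eta),$$
and the same holds with $\nabla\varrho_S(y)$. It follows that $q_1,q_2\lesssim1+\sqrt\eta/\ell$. Now apply (8). ∎

### 4.2. Main theorem and related results

All our lower bounds use perturbations of the rounded cube $S_0:=([-1,1]^d)_{\oplus2}$, which has the flat face $[-1,1]^m\times\{3\}$. Let $Q:=(-1,2)^m$. Call $g\in C_c^2(Q)$ *admissible* if $g$, its gradient and its Hessian are bounded in norm by 1.

For small $r$, choose $M\asymp r^{-m}$ disjoint cells $z_j+rQ$ in $(-1,1)^m$. Given admissible functions $g_1,\dots,g_M$, let $S_r(g)$ be obtained from $S_0$ by replacing the flat face with the graph of
$$3+c_1r^2\sum_jg_j\big((\cdot-z_j)/r\big).$$
The boundary of $S_0$ has reach 2, and reach is stable under $C^2$-small diffeomorphisms [15, Theorem 4.19]. We can therefore fix $c_1\le1$ such that $S_r(g)+te_d\in\mathcal S$ for all $t\in[0,1/2]$. With $F(v):=\sqrt{1+|v|^2}-1$,
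$$\operatorname{Per}(S_r(g))=\operatorname{Per}(S_0)+r^m\sum_j\int_QF(c_1r\nabla g_j).\tag{9}$$
The function $g_j$ affects only the labels in the $j$th *slab*, $(z_j+rQ)\times[3-c_1r^2,3+c_1r^2]$. We fix an admissible function $\chi\ne0$ in $C_c^\infty((0,1)^m)$.

**Lemma 8.** *Let $g_j=\zeta_j\chi$, where the $\zeta_j$ are independent fair bits. Apply any testing procedure, possibly sequential, to $S=S_r(g)+te_d$. If the mean number of test points in the translated slabs is at most $M/4$, then every estimator satisfies $\mathbb E|T-\operatorname{Per}(S)|\gtrsim r^{(d+3)/2}$.*

*Proof.* With probability at least $1/2$, at least $M/2$ slabs are not tested. Given the record of the procedure and the bits of the tested slabs, the other bits are independent and fair. By (9), each of them has the same weight, of order $r^{m+2}$, in the perimeter. A sum of $k$ fair bits has mean absolute deviation $\gtrsim\sqrt k$ from every constant. The error is therefore $\gtrsim r^{m+2}\sqrt M\asymp r^{(d+3)/2}$. ∎

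We can now prove the main result.

**Theorem 9.** *Let $n$ be larger than a constant depending on $d$ and $L$.*

(i) *There are a test system of size at most $n$ and an estimator $T$, bounded from below, such that*
$$\mathbb ET=\operatorname{Per}(S)\ \text{ for every Borel set }S\subset W_0,\qquad\sup_{S\in\mathcal S}\operatorname{Var}T\lesssim n^{-\frac{d+3}{d+1}}.$$

(ii) *Every test system $\Xi$ of size at most $n$ satisfies $R(\Xi)\gtrsim n^{-\frac{d+3}{2(d+1)}}$.*

*Proof.* (i) It suffices to construct, for small $h$, a system of size $\lesssim h^{-d-1}$ with variance $\lesssim h^{d+3}$. It has three independent parts.

*The pilot.* Test the points of $G_h$. Let $S'\in\mathcal S$ be a set with the observed labels on $G_h$, or a fixed member of $\mathcal S$ if there is none. If $S\in\mathcal S$, then (2) gives
$$S\triangle S'\subset\{|\varrho_S|\le C_0h^2\}.\tag{10}$$
Where $|\varrho_{S'}(x)|\le1/2$, let $\iota(x)$ be the first index $i$ maximizing $|\partial_i\varrho_{S'}(x)|$. Elsewhere put $\iota(x):=1$.

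*The coarse scale.* Form $T_h$ from two samples of $\lceil h^{-d-1}\rceil$ points. By Proposition 7 it is unbiased for $\operatorname{Per}_h(S)$. By (10) its variance is $\lesssim h^{d+3}$ on $\mathcal S$.

*The fine scales.* Let $\ell=2^{-j}h$ with $j\ge1$, let $i\in\{1,\dots,d\}$, and put $\Lambda:=L+2$. Choose $x_0$ uniformly in the box with $i$th side $[0,\ell^2)$ and other sides $[-\Lambda,\Lambda]$. Independently, choose $z_0$ uniformly in the box with $i$th side $[0,\ell^2)$ and other sides $[-\ell,\ell]$. An *$(\ell,i)$-comb* consists of the points of $W$ in the three parallel rows
$$\{x_0-z_0,\ x_0,\ x_0+z_0\}+\ell^2\mathbb Z\,e_i .$$
It has $O(\ell^{-2})$ points. Define
$$Y:=\frac{c_d}2(4\Lambda)^m\ell^2\,\#\big\{(x,z)\in(x_0+\ell^2\mathbb Ze_i)\times(z_0+\ell^2\mathbb Ze_i):\ |z|\le\ell,\ \iota(x)=i,\ a_S(x,z)=1\big\}.$$
The points $x$ and $x\pm z$ lie in the three rows, and points outside $W$ are outside $S$. So $Y$ is computed from the labels.

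On $W\times\{|z|\le\ell\}$, the pairs $(x,z)$ form a point process of constant intensity $(4\Lambda\ell)^{-m}\ell^{-4}$. Campbell's formula gives, for every Borel set $S\subset W_0$,
$$\mathbb EY=\frac12\iint\mathbf 1_{\{\iota(x)=i\}}K_\ell(z)a_S(x,z)\,dx\,dz.$$
The sum of these means over $i$ is $D_\ell(S)$.

Now let $S\in\mathcal S$. A counted pair satisfies (6). By (10) and Lemma 1, it also satisfies $|\partial_i\varrho_S(x)|\ge1/(2\sqrt d)$ when $h$ is small. By (T) there are $O(1)$ possible points $x$. For each of them, (6) leaves $O(1)$ possible values of $z$. Hence $0\le Y\lesssim\ell^2$.

For every $\ell$ and $i$, take a Poisson number of independent $(\ell,i)$-combs, with mean $\mu_\ell:=h^{-d-2}\ell^3$. Put
$$T:=T_h+\sum_{\ell,i}\frac1{\mu_\ell}\sum_{(\ell,i)\text{-combs}}Y .$$
The mean number of points in the combs is $\lesssim\sum_\ell\mu_\ell\ell^{-2}\lesssim h^{-d-1}$. In particular, the system is a.s. finite. Since $T_h$ is bounded and the other terms are nonnegative, (4) gives $\mathbb ET=\operatorname{Per}(S)$, whether finite or not. On $\mathcal S$,
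$$\operatorname{Var}T\lesssim h^{d+3}+\sum_\ell\frac{\ell^4}{\mu_\ell}=h^{d+3}+h^{d+2}\sum_\ell\ell\lesssim h^{d+3}.$$

(ii) There are $\gtrsim r^{-2}$ values of $t\in[0,1/2]$ for which the translated families of slabs are disjoint. For one of them, the mean number of points of $\Xi$ in the slabs is $\lesssim nr^2$. This is at most $M/4$ if $r=cn^{-1/(d+1)}$ with $c$ small. Apply Lemma 8. ∎

### 4.3. Corollaries and remarks

**Corollary 10.** *Let $\Theta\subset W_0$ be any random closed set with $\mathbb E\operatorname{Per}(\Theta)<\infty$. Apply independent copies of the system of Theorem 9 to $N$ independent copies of $\Theta$. The average $\bar T_N$ of the estimates is unbiased and strongly consistent for $\mathbb E\mathcal H^{d-1}(\partial^*\Theta)$, with $n$ fixed. If $\Theta\in\mathcal S$ a.s., then*
$$\operatorname{Var}\bar T_N\le\frac1N\Big(\operatorname{Var}\operatorname{Per}(\Theta)+Cn^{-\frac{d+3}{d+1}}\Big).$$

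*Proof.* Condition on $\Theta$. Since $T$ is bounded from below and has finite mean, it is integrable, and the strong law applies. ∎

Thus no radius has to be sent to zero, in contrast with [27, Corollary 13]. Regularity is needed only to control the variance.

A *sequential procedure* chooses each test point after seeing the previous labels. Its size is the supremum over $S\in\mathcal S$ of the mean number of points tested.

**Proposition 11.** *The minimax error over all sequential procedures of size at most $n$ is of exact order $n^{-(d+3)/(2(d-1))}$.*

*Proof.* For the lower bound, apply Lemma 8 with $4n\le M\lesssim n$. For the upper bound, we evaluate the estimator of Theorem 9 with $O(h^{-m})$ tests on average. The variance bound used only property (10) of the pilot.

We build the pilot by halving the scale, starting from (2) at a fixed small scale. Suppose that we know $S^r\in\mathcal S$ with $S\triangle S^r\subset\{|\varrho_S|\le C_0r^2\}$. By Lemma 1,
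$$S\triangle S^r\subset Z_r:=\{|\varrho_{S^r}|\le2C_0r^2\}.$$
The same lemma, with the roles exchanged, gives $|\varrho_S|\lesssim r^2$ and $|\nabla\varrho_S-\nabla\varrho_{S^r}|\lesssim r$ on $Z_r$. For each $i$, test the points of $G^i_{r/2}\cap Z_r$ at which $|\partial_i\varrho_{S^r}|\ge1/(2\sqrt d)$. By (T) there are $O(r^{-m})$ of them. Let $S^{r/2}\in\mathcal S$ agree with these labels and coincide with $S^r$ outside $Z_r$. Such a set exists, since $S$ is one.

Suppose that $x\in S\triangle S^{r/2}$ and $|\varrho_S(x)|>C_0(r/2)^2$. Choose $i$ with $|\partial_i\varrho_S(x)|\ge1/\sqrt d$. Lemma 2 gives a box in $S\triangle S^{r/2}\subset Z_r$ which contains a point of $G^i_{r/2}$ within $O(r)$ of $x$. This point was tested, a contradiction. So the induction continues, and we obtain (10) with $O(h^{-m})$ tests.

In $T_h$, only the points within $2C_0h^2$ of $\partial S'$ need a test, since the others have the labels of $S'$. Their mean number is $O(h^{-m})$.

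By (6) and Lemma 1, a triple counted by an $(\ell,i)$-comb lies in $\{|\varrho_{S'}|\le Ch^2,\ |\partial_i\varrho_{S'}|\ge1/(2\sqrt d)\}$. By (T), this set meets each row within $O(1)$ known intervals of length $O(h^2)$. On each of them $\varrho_S$ is monotone. Bisection finds all the labels there with $O(\log(h/\ell))$ tests. Finally, $\sum_\ell\mu_\ell\log(h/\ell)\lesssim h^{-m}$. Take $h\asymp n^{-1/m}$. ∎

## 5. Grids and independent points

In this section $h:=n^{-1/(d+1)}$ and $n$ is large.

### 5.1. Auxiliary results

For the test systems considered below, a.s. no test point falls on $\partial S$. Fix a sequence which is dense in $\mathcal S$ for the uniform distance between signed distance functions. Let $S'$ be its first member which agrees with all the labels. It exists a.s. and depends measurably on the data.

**Lemma 12.** *Suppose that every $w$-box in $W$ is missed by $\Xi$ with probability $\lesssim(h^2/w)^{(d+1)/2}$. Then $\mathbb E|S\triangle S'|\lesssim h^2$, uniformly in $S\in\mathcal S$.*

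*Proof.* There are no test points in $S\triangle S'$. By Lemma 2,
$$\mathbb P(x\in S\triangle S')\lesssim\big(h^2/\min\{|\varrho_S(x)|,w_0\}\big)^{(d+1)/2}.$$
The layer $\{|\varrho_S|\le h^2\}$ has volume $O(h^2)$. Sum over the remaining dyadic layers, using $(d+1)/2>1$. ∎

For the lower bounds we use oscillations which a single point cannot detect. Let $\mathcal D_k$ be the family of dyadic cubes of side $2^{-k}$ in $[0,1)^m$. For $I\in\mathcal D_k$, let $x\mapsto x_I$ be the homothety taking $I$ onto $[0,1)^m$. Fix $\varepsilon=2^{-k_0}$, and call the cubes of $\mathcal D_{k_0}$ *blocks*. For $\kappa\in\{0,1\}$ put
$$\xi(x):=c_0\varepsilon^2\sum_{I\in\mathcal D_{k_0}}\chi(x_I)\cos\big(\kappa\,x_I\cdot e_1+U_I\big),$$
where the phases $U_I$ are independent and uniform in $[0,2\pi]$. The constant $c_0$ is small; in particular $\xi$ is admissible, $|\xi|\le\varepsilon^2$ and $|\nabla\xi|\le\varepsilon$. The restrictions of $\xi$ to different blocks are independent, and *the law of $\xi(x)$ at each point does not depend on $\kappa$*.

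**Lemma 13.** *Let $\theta$ be a random function, independent of $\xi$ and with law not depending on $\kappa$, such that $\theta+\xi$ is admissible. Let $S=S_r(g)$, where the $g_j$ are independent copies of $\theta+\xi$. Suppose that $r^{m/2}\le c\varepsilon^2$, and that the laws of the data for $\kappa=0$ and $\kappa=1$ are within $1/2$ in total variation. Then $R(\Xi)\gtrsim r^2\varepsilon^2$.*

*Proof.* We have $\mathbb E\nabla\xi=0$ and
$$\mathbb E_\kappa\int|\nabla\xi|^2=\frac{c_0^2\varepsilon^2}2\int\big(|\nabla\chi|^2+\kappa\chi^2\big).$$
At the relevant arguments the Hessian of $F$ is the identity plus $O(r^2)$. Expand (9) to second order in $\xi$. For small $r$ this gives
$$\Delta:=\mathbb E_1\operatorname{Per}(S)-\mathbb E_0\operatorname{Per}(S)\asymp r^2\varepsilon^2 .$$
Both variances are $\lesssim Mr^{2m+4}\asymp r^{m+4}$. Hence, for $c$ small, $\operatorname{Per}(S)$ is within $\Delta/4$ of its mean with probability at least $7/8$.

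For some $\kappa$, a given estimator falls on the wrong side of the midpoint of the two means with probability at least $1/4$. Its error is then at least $\Delta/4$ with probability at least $1/8$. ∎

### 5.2. Grids

Let $\delta^d=|W|/n$. Let $U$ be uniform in $[0,1)^d$, and let $\vartheta$ be an independent uniform rotation. The systems
$$\Xi^{\rm fix}:=W\cap\delta(\mathbb Z^d+U),\qquad\Xi^{\rm iso}:=W\cap\delta\vartheta(\mathbb Z^d+U)$$
both have size $n$.

**Theorem 14.** *We have $R(\Xi^{\rm fix})\asymp\delta$ and $R(\Xi^{\rm iso})\asymp\delta^{2d/(d+1)}$. Both rates are attained by $\operatorname{Per}(S')$.*

*Proof.* A $w$-box with $w\ge C\delta$ contains a grid point. By Lemma 2 and (8), $|\operatorname{Per}(S')-\operatorname{Per}(S)|\lesssim\delta$. Conversely, take $r^2=\delta/4$. With probability at least $1/2$, $\Xi^{\rm fix}$ misses all the slabs. It then cannot distinguish $S_0$ from $S_r(\chi,\dots,\chi)$, whose perimeters differ by order $\delta$.

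For $\Xi^{\rm iso}$ we use the flatness theorem [18]. If a convex body misses a translate of $\mathbb Z^d$, then for some $k\in\mathbb Z^d\setminus\{0\}$ the function $x\mapsto k\cdot x$ oscillates by at most $C(d)$ on it.

Suppose that the grid misses a given $w$-box in $W$. Then for some $k\ne0$ we have $|k|\lesssim\delta/w$, and the projection of $\vartheta k$ on the span of the long edges has length $\lesssim\delta/\sqrt w$. The probability of this is at most a constant times
$$\sum_{0<|k|\le C\delta/w}\Big(\frac\delta{\sqrt w\,|k|}\Big)^m\lesssim\frac{\delta^d}{w^{(d+1)/2}}\asymp\Big(\frac{h^2}w\Big)^{(d+1)/2}.$$
Lemma 12 and (8) give the upper bound $h^2\asymp\delta^{2d/(d+1)}$.

For the lower bound, take $\theta=0$ and $\varepsilon=1$ in Lemma 13. If some slab contains two grid points, then for some $k\ne0$ we have $\delta|k|\lesssim r$ and $\delta|\vartheta k\cdot e_d|\le2r^2$. The probability of this is at most a constant times
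$$\sum_{0<|k|\le Cr/\delta}\frac{r^2}{\delta|k|}\lesssim\frac{r^{d+1}}{\delta^d}.$$
It is at most $1/2$ if $r=ch$ with $c$ small. On the complementary event every slab contains at most one point, so the conditional law of the labels does not depend on $\kappa$. Lemma 13 gives $R(\Xi^{\rm iso})\gtrsim h^2$. ∎

### 5.3. Independent uniform points

Independent points do form close pairs, and these can detect $\xi$. We therefore hide $\xi$ under a function $\theta$ which is random at every larger scale.

Fix $\psi\in C_c^\infty(Q)$ with $\psi=1$ on $[0,1]^m$. Put $\omega_k:=4^{-k}(k+1)^{-2}$ and
$$\theta(x):=c_0\sum_{k=0}^{k_0}\omega_k\sum_{I\in\mathcal D_k}\psi(x_I)\ v_I\cdot(1,x_I).$$
Here the $v_I$ are independent, with density $p(v)\propto(1-|v|)^d$ on the unit ball of $\mathbb R^d$. The term indexed by $I$ is supported in the concentric triple $3I$. We take $c_0$ so small that $g=\theta+\xi$ is admissible for every $k_0$, and that $c_0|\psi(u)|\,|(1,u)|<1$ on $Q$.

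**Lemma 15.** *Let $(x_i,y_i)$, $i\le J$, be independent and uniform in $Q\times[-1,1]$. Let $\mathcal O$ consist of these points and the labels $\mathbf 1\{y_i\le g(x_i)\}$. The densities $f_0,f_1$ of $\mathcal O$ for $\kappa=0,1$ satisfy*
$$\int\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\lesssim J^5\varepsilon^{d+5}.$$

*Proof.* *Step 1: an exceptional event.* Put $t_i:=y_i-\theta(x_i)$, and call point $i$ *active* if $|t_i|\le\varepsilon^2$. Let $A'$ be the event that three active points have their $x_i$ in one block. For $i\ne j$, let $A_{ij}$ be the event that $x_i$ and $x_j$ lie in one block and
$$|t_i|\le\varepsilon^2,\qquad|t_i-t_j|\le\varepsilon|x_i-x_j| .$$
Let $A$ be the union of all these events. It depends only on the points and on $\theta$.

Outside $A$, the law of the labels given the points and $\theta$ does not depend on $\kappa$. Indeed, only active points in blocks have random labels, different blocks are independent, and the law of each single label is free of $\kappa$. If a block contains two active points, then after relabelling $t_j-t_i>\varepsilon|x_i-x_j|$. Since $|\nabla\xi|\le\varepsilon$, the event $\{\xi(x_j)\ge t_j\}$ is contained in $\{\xi(x_i)\ge t_i\}$. So the joint law of the two labels is determined by its marginals.

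Consequently $f_0-f_1=s_0-s_1$, where $s_\kappa:=f_\kappa\,\mathbb P_\kappa(A\mid\mathcal O)$. It follows that
$$\int\big(\sqrt{f_0}-\sqrt{f_1}\big)^2\le\sum_\kappa\int\frac{s_\kappa^2}{f_\kappa}=\sum_\kappa\mathbb E_\kappa\big[\mathbb P_\kappa(A\mid\mathcal O)^2\big].$$

Fix $\kappa$. By exchangeability and the Cauchy–Schwarz inequality,
$$\mathbb E\big[\mathbb P(A\mid\mathcal O)^2\big]\le2\,\mathbb P(A')+2J^4\,\mathbb E\big[\mathbb P(A_{12}\mid\mathcal O)^2\big].$$
We have $\mathbb P(A')\lesssim J^3\varepsilon^{2m+6}\le J^3\varepsilon^{d+5}$. Moreover $x_1$ and $x_2$ share a block with probability $\lesssim\varepsilon^m$. It therefore suffices to prove, conditionally on any $x_1\ne x_2$ in one block, that
$$\mathbb E\big[\mathbb P(A_{12}\mid\mathcal O)^2\big]\lesssim J\varepsilon^6.\tag{11}$$

*Step 2: the choice of a scale.* Let $\tau:=|x_1-x_2|\lesssim\varepsilon$, and let $I_k\in\mathcal D_k$ contain $x_1$ and $x_2$. Let $F_k$ be the event that no point $i\ge3$ satisfies both $x_i\in3I_k$ and $|y_i-g(x_i)|\le\omega_k$. Given all the $v_I$ and $U_I$, the event $A_{12}$ is independent of the $F_k$, and the conditional probabilities satisfy
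$$\mathbb P(A_{12})\lesssim\varepsilon^3\tau,\qquad\mathbb P(F_k^c)\lesssim J2^{-km}\omega_k.\tag{12}$$

Let $A^k$ be the part of $A_{12}$ on which $k$ is the first index for which $F_k$ holds. Let $A^\infty$ be the part on which no $F_k$, $k\le k_0$, holds. By (12), $\mathbb P(A^\infty)\lesssim J\varepsilon^6$. By the Cauchy–Schwarz inequality,
$$\mathbb E\big[\mathbb P(A_{12}\mid\mathcal O)^2\big]\lesssim\mathbb P(A^\infty)+\sum_{k\le k_0}(k+1)^2\,\mathbb E\big[\mathbb P(A^k\mid\mathcal O)^2\big].\tag{13}$$

*Step 3: one scale.* Let $v:=v_{I_k}$. Let $\mathcal G$ be generated by $\mathcal O$, the phases, and all the coefficients other than $v$. Given $\mathcal G$, the density $\pi$ of $v$ is proportional to $p$ on the set of values compatible with the labels.

Put $u_i:=(x_i)_{I_k}$ for $i=1,2$, so that $|u_1-u_2|=2^k\tau$. As a function of $v$, the number $t_i$ equals a constant minus $c_0\omega_k\,v\cdot(1,u_i)$. The event $A_{12}$ thus confines $v$ to two strips of widths $O(\varepsilon^2/\omega_k)$ and $O(\varepsilon/(2^k\omega_k))$. Their normals $(1,u_1)$ and $(0,u_1-u_2)$ make an angle bounded away from $0$ and from a straight angle. So the values of $v$ in the unit ball for which $A^k$ holds form a set of volume $\lesssim\varepsilon^3/(2^k\omega_k^2)$. By the Jensen and Cauchy–Schwarz inequalities,
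$$\mathbb E\big[\mathbb P(A^k\mid\mathcal O)^2\big]\le\mathbb E\big[\mathbb P(A^k\mid\mathcal G)^2\big]\lesssim\frac{\varepsilon^3}{2^k\omega_k^2}\,\mathbb E\big[\mathbf 1_{A^k}\,\pi(v)\big].\tag{14}$$

Let $\mu:=1-|v|$, and replace $v$ by $v+v'$ with $|v'|\le\mu/2$. Then $p(v+v')\ge2^{-d}p(v)$. On $F_k$, the labels of the points $i\ge3$ do not change. The labels of points 1 and 2 do not change if $v'\cdot(1,u_i)$ is nonnegative when point $i$ is inside, and nonpositive when it is outside. These two conditions define a wedge of opening $\gtrsim|u_1-u_2|$. Hence
$$\pi(v)\lesssim\frac{\mu^{-d}}{2^k\tau}\quad\text{on }A^k.$$

By the choice of $p$, $\mathbb E\mu^{-d}\lesssim1$. For $k\ge1$ we have $A^k\subset A_{12}\cap F_{k-1}^c$. So (12) gives, for all $k\ge0$,
$$\mathbb E\big[\mathbf 1_{A^k}\mu^{-d}\big]\lesssim\varepsilon^3\tau\,J2^{-km}\omega_k.$$
The right-hand side of (14) is therefore $\lesssim J\varepsilon^6(k+1)^22^{-km}$. The series in (13) converges, and (11) follows. ∎

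**Theorem 16.** *If $\Xi$ consists of $n$ independent uniform points in $W$, then*
$$R(\Xi)\asymp n^{-\frac{4(d+2)}{(d+1)(d+5)}}.$$

*Proof.* *Lower bound.* Take $r=h$. Condition on which points fall in which slab, and on the positions of the remaining points. After rescaling, the slabs give independent experiments of the type in Lemma 15. The number $J_j$ of points in slab $j$ is binomial with bounded mean, so $\mathbb EJ_j^5\lesssim1$.

The squared Hellinger distance is subadditive over products. For the whole data it is therefore $\lesssim M\varepsilon^{d+5}$. Choose a dyadic $\varepsilon\asymp h^{m/(d+5)}$ so small that this is at most $1/4$. The total variation distance is then at most $1/2$, and $h^{m/2}=o(\varepsilon^2)$. Lemma 13 gives
$$R(\Xi)\gtrsim h^2\varepsilon^2\asymp h^{4(d+2)/(d+5)}.$$

*Upper bound.* Split the sample into three groups of $\lfloor n/3\rfloor$ points, and construct $S'$ from the first group. This group misses a given $w$-box with probability at most $\exp(-cnw^{(d+1)/2})$. Lemma 12 gives $\mathbb E|S\triangle S'|\lesssim h^2$.

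Rectangular boxes form a class of finite Vapnik–Chervonenkis dimension. By the $\epsilon$-net theorem [9], with probability at least $1-1/n$ the first group meets every box in $W$ of volume at least $C\log n/n$. On this event, Lemma 2 gives $S\triangle S'\subset\{|\varrho_S|\le\eta\}$ with $\eta\asymp(\log n/n)^{2/(d+1)}$.

Form $T_\ell$ from the other two groups, with $\ell:=h^{2(d+2)/(d+5)}$. Let $T$ be its truncation to a fixed interval containing all the perimeters of sets in $\mathcal S$. The ratio $\ell/h$ is a negative power of $n$, so
$$1+\frac{\sqrt\eta}\ell\lesssim\Big(\frac h\ell\Big)^{d+1}=\frac1{n\ell^{d+1}}.$$
Lemma 4 and Proposition 7, applied conditionally on $S'$, now give
$$\mathbb E|T-\operatorname{Per}(S)|\lesssim\ell^2+\frac h{n\,\ell^{(d+1)/2}}+\frac1n\lesssim\ell^2=n^{-\frac{4(d+2)}{(d+1)(d+5)}}.\qquad∎$$

**Remark 17.** Theorems 14 and 16 show that, in the minimax sense, systematic sampling is strictly worse than independent sampling for surface area. Along a flat face, a grid typically has no close and nearly tangential pairs, and these pairs carry the information on small oscillations. We do not determine the rate for $\Xi^{\rm iso}$ on bodies of strictly positive curvature, where this argument does not apply. We have also not addressed the computational cost of finding the pilot set.
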